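\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath}
\title{The equivariant Todd class of an arbitrary variety, with Danilov condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{{\bf Proof. }}{$\Box$\par\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CO}{{\cal O}}
\newcommand{\CF}{{\cal F}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CI}{{\cal I}}
\newcommand{\CM}{{\cal M}}
\newcommand{\CN}{{\cal N}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\Y}{{\mathfrak Y}}
\newcommand{\h}{{\mathfrak h}}
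\renewcommand{\t}{{\mathfrak t}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Todd}{\operatorname{Todd}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rel}{\operatorname{rel}}
\newcommand{\spe}{\operatorname{sp}}
\begin{document}
\maketitle

\begin{abstract}
Let a torus, or any connected solvable group, act on a complex algebraic
variety. We show that the equivariant Todd class is a finite combination of
invariant subvarieties, in which the coefficient of a subvariety is an
\emph{analytic} function depending only on its \emph{local ring} inside the
function field. The coefficients are additive under proper birational maps of
varieties with rational singularities. For toric varieties they are those of
Berline and Vergne.
\end{abstract}

\section{Introduction}

In \cite{BV}, Berline and Vergne use a rational scalar product to attach to
each rational cone $\sigma$ an analytic function $\mu^*(\sigma)$ on the Lie
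algebra of a torus. They prove that the equivariant Todd class of every
complete toric variety is
\begin{equation}\label{toric}
\Todd(X_\Sigma)=\sum_{\sigma\in\Sigma}\mu^*(\sigma)[\bar O_\sigma].
\end{equation}
The coefficient is independent of the fan, as Danilov asked \cite{Da}, and it
is additive under subdivisions. Both properties can be stated without cones.
Indeed, to know $\sigma$ is to know the local ring of $X_\Sigma$ along
$\bar O_\sigma$, as a subring of the function field of the torus, and a
subdivision is a proper birational map.

We prove that in this form the theorem holds for \emph{all} varieties. Let $G$
be a connected solvable linear algebraic group with maximal torus $T$, and let
$K$ be the function field of a $G$-variety. We construct a function $\mu$ on
local subrings of $K$ such that, for every $G$-variety $X$ with function field
$K$,
\begin{equation}\label{main}
\Todd(X)=\sum_Y\mu(\CO_{X,Y})[Y].
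\end{equation}
Here $Y$ runs over the invariant subvarieties, and $X$ need not be normal,
complete or quasi-projective. The formula has the following properties
(Theorem \ref{todd}).
\begin{itemize}
\item The sum is finite, even when $X$ has infinitely many orbits.
\item Each coefficient is a meromorphic function on the Lie algebra of $T$,
holomorphic at $0$, with rational Taylor coefficients.
\item For a proper birational map of varieties with rational singularities,
the right hand sides correspond under push-forward \emph{as cycles}.
\end{itemize}
A scalar product normalizes the coefficients. The normalized formula is unique
exactly when $X$ has finitely many orbits, as for Schubert varieties and
spherical varieties under a Borel subgroup. In the toric case it is
(\ref{toric}). With infinitely many orbits, our construction uses the axiom of
choice and gives no algorithm. We also obtain a local formula for equivariant
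sheaves, and we show that the hypotheses of solvability and of rational
singularities cannot be removed.

Here is a formula of this type for ruled surfaces. Let $\Gamma$ be a smooth
projective curve, and let $G=\C^*$ act on $K=\C(\Gamma)(u)$, with $u$ of weight
$\xi$. Let $X\to\Gamma$ be any equivariant $\PP_1$-bundle with function field
$K$. Denote its fibres by $F_x$, its fixed curves by $\Gamma_\pm$, and put
$x_\pm=F_x\cap\Gamma_\pm$. Write
$\divi u=\Gamma_+-\Gamma_-+\sum d_xF_x$, let $\sum\kappa_x\,x$ be the divisor
of a fixed rational $1$-form on $\Gamma$, and put
$b(\xi)=\frac1{1-e^\xi}+\frac1\xi$. The vertical tangent bundle is
$\CO(\Gamma_++\Gamma_-)$, and one finds
\begin{eqnarray*}
\Todd(X)&=&[X]+b(\xi)[\Gamma_+]+b(-\xi)[\Gamma_-]-\sum_x\frac{\kappa_x}2[F_x]\\
&&{}+\sum_{x,\pm}\Big(\pm d_x\,b'(\pm\xi)-\frac{\kappa_x}2\,b(\pm\xi)\Big)[x_\pm].
\end{eqnarray*}
Each coefficient can be read off from the corresponding local ring.

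\bigskip

For the ordinary Todd class of toric varieties, Danilov's question was answered
by Morelli \cite{Mo} and by Pommersheim and Thomas \cite{PT}. Fischer and
Pommersheim \cite{FP} extended (\ref{toric}) to arbitrary fans and to
complement maps, with additive meromorphic coefficients, which they identified
with those of \cite{GP}. Cappell, Maxim, Sch\"urmann and Shaneson \cite{CMSS}
treat other equivariant sheaves on toric varieties. They point out that the
known Danilov formulas rely on a birational invariance which these sheaves
lack. We know of no earlier statement like (\ref{main}) for general varieties,
even when $G$ is trivial.

On one fixed variety, adelic methods express characteristic classes through
local data; see \cite{Pa}, \cite{HY}, \cite{Go}. The inverse limit of the Chow
groups of all birational models was studied by Aluffi \cite{Al} and, in the
toric case, by Botero \cite{Bo}. By Riemann-Roch, the Todd classes of the
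smooth models form an element of this limit. Our main task is to represent it
by compatible \emph{cycles}.

There are in general uncountably many models, so one cannot simply lift a
cycle from one blow-up to the next. We sort the models by their fields of
definition. Each transcendental parameter of such a field moves a model in a
family over a curve, and this family gives a canonical way to lift cycles. We
then reach singular varieties by push-forward, as in \cite{BZ} and \cite{BV},
followed by a d\'evissage.

\bigskip

When $X$ is complete and $L$ is an equivariant line bundle, Riemann-Roch turns
(\ref{main}) into the character formula
$$
\sum_i(-1)^i\operatorname{ch}H^i(X,L)=\sum_Y\mu(\CO_{X,Y})\int_Ye^{c_1(L)} .
$$
It extends to all complete $G$-varieties the local Euler-Maclaurin formula of
\cite{EML} for a lattice polytope, with the subvarieties $Y$ in place of the
faces.

\section{Definitions and notations}

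\subsection{The ring of coefficients}

Let $V$ be a real vector space with a lattice. Consider the quotients $E/D$,
where $E$ is a polynomial over $\Q$ in rational linear forms $\ell$ and their
exponentials $e^\ell$, and $D$ is a product of factors $\ell$ or $1-e^\ell$
with $\ell\ne0$ rational. Those which are holomorphic at $0\in V_\C$ form a
ring $R(V)$. Their Taylor coefficients are rational.

\begin{lemma}\label{ring}
Let $f\in R(V)$.

(a) If $u:V'\to V$ is a rational linear map, then $f\circ u\in R(V')$.

(b) Let $\ell_1,\dots,\ell_r$ be independent rational linear forms. If $f$
vanishes on their common kernel, then $f=\sum\ell_if_i$ with $f_i\in R(V)$.
\end{lemma}
\begin{proof}
Part (a) is clear for surjective $u$, so it is enough to restrict $f$ to a
hyperplane $\ell=0$. The functions $(1-e^\lambda)/\lambda$ are units of $R(V)$
and restrict to units. Thus we may assume $f=E/(\ell^mD_1)$, where $D_1$ is a
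product of linear forms not proportional to $\ell$. On the hyperplane we have
$D_1f=\partial^mE/m!$, where $\partial$ is a rational directional derivative
with $\partial\ell=1$. This proves (a).

For (b), complete the $\ell_i$ to rational coordinates, and let $g_i$ be
obtained from $f$ by setting $\ell_1=\dots=\ell_i=0$. Take
$f_i=(g_{i-1}-g_i)/\ell_i$.
\end{proof}

Throughout, $G$ is a connected solvable linear algebraic group over $\C$, $T$
is a maximal torus, and $\Lambda$ is their common character group. We put
$\t=\operatorname{Hom}(\Lambda,\R)$ and $R=R(\t)$. If $S$ is the symmetric
algebra of $\Lambda_\Q$ and $\hat S$ its completion, then
$S\subset R\subset\hat S$.

Fix a rational scalar product on $\t$. For a rational subspace $\h\subset\t$,
let $p_\h$ be the orthogonal projection on $\h$, and let
$\h^\perp\subset\Lambda_\Q$ be the annihilator of $\h$. By Lemma \ref{ring} we
can choose a $\Q$-linear map
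$$\delta_\h:R\to R\otimes_\Q\h^\perp$$
such that multiplication sends $\delta_\h(c)$ to $c-c\circ p_\h$.

\subsection{Varieties and models}

A variety is an integral separated scheme of finite type, over $\C$ unless
otherwise stated. Subvarieties are closed. We use the following facts, which
hold over any algebraically closed field of characteristic $0$.

A normal $G$-variety is covered by invariant quasi-projective open subsets. A
normal quasi-projective $G$-variety embeds equivariantly in the projective
space of a $G$-module. Every $G$-variety is the image of a quasi-projective one
under an equivariant projective birational morphism. These results are due to
Sumihiro \cite{Su}.

Every variety has a projective resolution of singularities which is functorial
for smooth morphisms, hence equivariant and compatible with restriction to open
subsets (\cite{Ko}, Theorem 3.36 and Proposition 3.9.1). A proper birational
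morphism $\pi$ of smooth varieties satisfies $R\pi_*\CO=\CO$. A variety has
rational singularities if its resolutions satisfy the same equality.

\begin{lemma}\label{eigen}
A nonzero torsion-free equivariant coherent sheaf on a $G$-variety has a
nonzero rational section which is an eigenvector of $G$.
\end{lemma}
\begin{proof}
Embed an invariant open subset equivariantly in a projective space. By the
Lie-Kolchin theorem, the homogeneous coordinate ring of its closure contains an
eigenvector $h$ of positive degree which vanishes on the boundary. The set
$h\neq0$ is affine and invariant. The sections of the sheaf over it form a
nonzero rational $G$-module, and Lie-Kolchin applies again.
\end{proof}

Let $K$ be the function field of a $G$-variety. A \emph{model} of $K$ is a
$G$-variety $X$ with an equivariant identification $\C(X)=K$. Morphisms of
models induce the identity of $K$. We denote by $\CM$ the set of smooth
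projective models, up to isomorphism. It is nonempty. It is directed, since two
models are dominated by a resolution of the closure of the graph of the
birational map between them.

\subsection{Equivariant cycles}

For a separated $G$-scheme $X$ of finite type, let $A^T_i(X)$ be the
equivariant Chow groups with rational coefficients \cite{EG1}. They carry the
operations of \cite{Fu}. The completion $A(X)=\prod_iA^T_i(X)$ is a module over
$\hat S$. If $L$ is an equivariant line bundle on an invariant subvariety $Y$,
and $s$ is a nonzero rational section of weight $\chi$, then
\begin{equation}\label{chern}
c_1(L)\cap[Y]=\chi[Y]+[\divi s].
\end{equation}
This fixes our signs, which are those of \cite{BV}. For $X$ closed and
invariant in the projective space of a $G$-module, the $G$-invariant
subvarieties generate $A^T_*(X)$ over $S$ (\cite{Br}, Theorem 6.1).

The Riemann-Roch map $\tau$ (\cite{EG2}, Theorem 3.1) sends equivariant
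coherent sheaves to $A(X)$. It is additive on exact sequences, and it commutes
with proper push-forward and with restriction to invariant open subsets. For a
character $\chi$ we have $\tau(\CF\otimes\chi)=e^\chi\tau(\CF)$. By definition
$\Todd(X)=\tau(\CO_X)$. If $X$ is smooth and projective, this is the
equivariant Todd class of the tangent bundle, capped with $[X]$.

\begin{definition}
A cycle on $X$ is a finite sum $\sum c_Y[Y]$ over $G$-invariant subvarieties,
with $c_Y\in R$. We denote by $Z(X)$ the module of cycles, and by $N(X)$ the
submodule of cycles whose class in $A(X)$ is zero.

Let $\Lambda_Y\subset\Lambda$ be the group of weights of the eigenfunctions in
$\C(Y)$, and let $\t_Y\subset\t$ be its annihilator. A cycle is normalized if
$c_Y=c_Y\circ p_{\t_Y}$ for all $Y$.
\end{definition}

If $G=T$, then $\t_Y$ corresponds to the subtorus fixing $Y$ pointwise. For
$Y=\bar O_\sigma$ it is the linear span of $\sigma$.

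Since $G$ is connected, the components of an invariant closed set are
invariant. Hence $Z(X)$ has the usual proper push-forward and flat pull-back.
If $Y'\to Y$ is equivariant and generically finite of degree $n$, the norm of
an eigenfunction of weight $\chi$ has weight $n\chi$. Thus $\t_{Y'}=\t_Y$, and
push-forward preserves normalized cycles.

Let $\C(Y)^{(G)}$ be the multiplicative group of eigenfunctions, and put
$$E_m(X)=\bigoplus_{\dim Y=m}R\otimes_\Z\C(Y)^{(G)}.$$
We write its generators as $(Y,f)$. Taking weights gives an exact sequence
$$
0\to U_m(X)\to E_m(X)\stackrel{\wt}{\longrightarrow}
\bigoplus_{\dim Y=m}R\otimes_\Z\Lambda_Y\to0,
$$
where $U_m(X)$ is generated by the $(Y,f)$ with $f$ invariant. A proper map
acts on this sequence, by norms on the first two terms and by degrees on the
third. It acts by $0$ when the dimension of $Y$ drops. For $f$ of weight $\chi$
we put
$$\rel(Y,f)=\chi[Y]+\divi f .$$
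By (\ref{chern}), $\rel$ maps $E_m(X)$ to $N(X)$. It commutes with push-forward
(\cite{Fu}, Proposition 1.4).

For $z=\sum c_Y[Y]$ put $\delta_m(z)=(\delta_{\t_Y}(c_Y))_{\dim Y=m}$. The next
lemma follows from the definitions and the equality $\t_{Y'}=\t_Y$ above.

\begin{lemma}\label{normalize}
The map $\delta_m$ commutes with proper push-forward. If $\epsilon\in E_m(X)$
and $\wt(\epsilon)=\delta_m(z)$, then $z-\rel(\epsilon)$ has the same class as
$z$, the same coefficients in dimensions $>m$, and normalized coefficients in
dimension $m$.
\end{lemma}

\section{A formula for the equivariant Todd classes of the smooth projective
models}

A family $(z_X)_{X\in\CM}$ is called \emph{compatible} if $\pi_*z_{X'}=z_X$ for
every morphism $\pi:X'\to X$ in $\CM$. This section is devoted to the following
result.

\begin{proposition}\label{smooth}
There is a compatible family of normalized cycles $(z_X)_{X\in\CM}$ such that
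$z_X$ represents $\Todd(X)$.
\end{proposition}

We begin with one model, then with one morphism.

\begin{lemma}\label{one}
For $X\in\CM$, the class $\Todd(X)$ is represented by a cycle.
\end{lemma}
\begin{proof}
Let $F\to X$ be the bundle of complete flags in the tangent bundle. The derived
direct image of $\CO_F$ is $\CO_X$, so it is enough to treat $\Todd(F)$. The
tangent bundle of $F$ has a filtration whose quotients are $G$-equivariant line
bundles $L_1,\dots,L_r$.

We claim that, for $f(\xi,x)\in R(\t\times\R^r)$ and every invariant subvariety
$Y\subset F$, the class $f(\xi,c_1(L))\cap[Y]$ is represented by a cycle. Here
$c_1(L)=(c_1(L_1),\dots,c_1(L_r))$. By Lemma \ref{eigen}, $L_i|_Y$ has a
nonzero rational section $s_i$ of some weight $\chi_i$. By Lemma \ref{ring},
$$
f(\xi,x)=f(\xi,\chi(\xi))+\sum_i(x_i-\chi_i(\xi))f_i(\xi,x),
\qquad f_i\in R(\t\times\R^r).
$$
Therefore (\ref{chern}) gives
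$$
f(\xi,c_1(L))\cap[Y]=f(\xi,\chi(\xi))[Y]+\sum_if_i(\xi,c_1(L))\cap[\divi s_i].
$$
The claim follows by induction on $\dim Y$. We apply it to $Y=F$ and
$f=\prod x_i/(1-e^{-x_i})$.
\end{proof}

From now on $\CN$ denotes either $N$ or one of the $U_m$. The first case will
give compatible cycles, and the second will normalize them.

\begin{lemma}\label{onto}
For $\pi:X'\to X$ in $\CM$, the map $\pi_*:\CN(X')\to\CN(X)$ is onto.
\end{lemma}
\begin{proof}
Let $Y\subset X$ be an invariant subvariety. As $X$ is smooth, $[Y]$ has a
refined pull-back in $A^T_{\dim Y}(\pi^{-1}Y)$. Represent it by a cycle
$s[Y]=\sum a_j[Y_j]$, where $Y_j\subset\pi^{-1}Y$ is invariant and $a_j\in S$
is homogeneous of degree $\dim Y_j-\dim Y\geq0$.

For dimension reasons, the cycle $\pi_*s[Y]$ is a rational multiple of $[Y]$.
By the projection formula its class in $A^T_{\dim Y}(Y)=\Q[Y]$ is $[Y]$. Thus
$\pi_*s[Y]=[Y]$. Extending by $R$-linearity, we get a section
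$s:Z(X)\to Z(X')$ of $\pi_*$ which induces $\pi^*$ on classes. It therefore
maps $N(X)$ into $N(X')$.

Moreover, some $Y_j$ is generically finite over $Y$, of degree $n$ say. Then
$(Y,f)=\frac1n\pi_*(Y_j,f\circ\pi)$, which settles the case of $U_m$.
\end{proof}

Fix $X_0\in\CM$, and a countable algebraically closed field $k_0\subset\C$ over
which $G$, $X_0$ and the action are defined. Let $I$ be a transcendence basis
of $\C$ over $k_0$. For a finite set $J\subset I$, let $k_J$ be the algebraic
closure of $k_0(J)$ in $\C$. Let $\CM_J\subset\CM$ consist of the models which
are defined over $k_J$, together with their action and their birational map to
$X_0$. Each $\CM_J$ is countable and directed, and $\CM=\bigcup_J\CM_J$. Put
$$\CN_J=\varprojlim_{X\in\CM_J}\CN(X).$$
Only the models are restricted here. The subvarieties and functions in $\CN(X)$
are arbitrary complex ones.

Let $t\in J$ and $k=k_{J\setminus t}$. We shall construct a map
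$\CN_{J\setminus t}\to\CN_J$.

\begin{definition}
A $t$-family for $P\in\CM_J$ consists of the following data.

(a) A smooth projective curve $C$ over $k$, with $k(t)\subset k(C)\subset k_J$.
The inclusion $k(C)\subset\C$ defines a point $c\in C(\C)$.

(b) A model $X\in\CM_{J\setminus t}$.

(c) A projective $G$-variety $W$ over $k$, with an equivariant birational
morphism $W\to X\times C$, where $G$ acts trivially on $C$.

We require that the projection $q:W\to X$ be flat, and that the birational map
$p$ from the fibre $W_c$ to $P$ be a morphism.
\end{definition}

The last condition makes sense because $W_c$ is a geometric generic fibre of
$W\to C$, hence a model of $K$. The next proof uses the standard flattening by
the Hilbert scheme \cite{Ra}.

\begin{lemma}\label{flat}
(a) Let $(C,X,W_0)$ satisfy all the conditions for a $t$-family for $P$, except
flatness. Then there is a $t$-family $(C,\tilde X,W)$ for $P$, with compatible
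birational morphisms $\tilde X\to X$ and $W\to W_0$.

(b) Every $P\in\CM_J$ has a $t$-family.
\end{lemma}
\begin{proof}
(a) The map $W_0\to X$ is flat over an invariant dense open set, which thus
maps equivariantly to the Hilbert scheme of $W_0$. Let $\tilde X$ be a
resolution of the closure of the graph, and let $W\subset\tilde X\times W_0$ be
the pull-back of the universal family. It is flat over $\tilde X$, with the
same generic fibre as $W_0\to X$. Hence it is integral and birational to $W_0$.

(b) Embed $P$ equivariantly in the projective space of a $G$-module over $k_J$.
This module embeds in some $k_J[G]^n$, hence in $V\otimes_kk_J$ for a finite
dimensional submodule $V\subset k[G]^n$. The closure in $X_0\times\PP(V)$ of
the graph of the birational map from $X_0$ to $P$ is defined over a finite
extension $k(C)\subset k_J$ of $k(t)$. So it is the generic fibre of an
invariant subvariety $W_0\subset X_0\times\PP(V)\times C$ over $k$. Apply (a)
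to $(C,X_0,W_0)$.
\end{proof}

Take a $t$-family and extend the scalars to $\C$. The element $t\in k(C)$
becomes a rational function $\theta$ on $C$ with $\theta(c)=t$. The
ramification points of $\theta$ are defined over $k$, and $c$ is not. Thus
$\varpi=\theta-t$ is a local parameter at $c$.

For an invariant subvariety $Y\subset W$ not contained in $W_c$, put
$$
\spe[Y]=\sum_D\operatorname{ord}_D(\varpi|_Y)[D],\qquad
\spe(Y,f)=\sum_D(D,\partial_D\{\varpi,f\}).
$$
Here $D$ runs over the components of $Y\cap W_c$. The tame symbol $\partial_D$
is computed on the normalization of $Y$ and followed by the norm, with the
convention $\partial_D\{\varpi,f\}=(f|_D)^{\operatorname{ord}_D\varpi}$ for a
unit $f$. It is invariant when $f$ is. For $Y\subset W_c$ we define $\spe$ to
be $0$. Finally, if $Y\subset X$ and $q^*[Y]=\sum m_i[Y_i]$, we put
$q^*(Y,f)=\sum m_i(Y_i,f\circ q)$.

These are the usual operations on cycles with coefficients in Milnor
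$K$-theory. The map $\spe$ commutes with proper push-forward over $C$ and with
\'etale pull-back. In a cartesian square, flat pull-back commutes with proper
push-forward. See \cite{Ro}, (4.1)--(4.4).

On cycles, $\spe$ induces the Gysin map $A(W)\to A(W_c)$, because the normal
bundle of $W_c$ is equivariantly trivial (\cite{Fu}, 2.6). So $\spe$ preserves
$N$, as do $q^*$ and $p_*$. Thus, in both cases, we can define for
$v\in\CN_{J\setminus t}$
\begin{equation}\label{lift}
(e_tv)_P=p_*\,\spe\,q^*v_X\in\CN(P).
\end{equation}

\begin{lemma}\label{section}
The element (\ref{lift}) is independent of the $t$-family, and it defines a
linear map $e_t:\CN_{J\setminus t}\to\CN_J$. Moreover:

(a) $e_tv$ agrees with $v$ on $\CM_{J\setminus t}$.

(b) Let $u\in J\setminus t$. If $v$ vanishes on $\CM_{J\setminus\{t,u\}}$, then
$e_tv$ vanishes on $\CM_{J\setminus u}$.
\end{lemma}
\begin{proof}
We check that (\ref{lift}) is unchanged by three modifications of the family.
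In each case $g:\tilde W\to W$ is the natural map, and $\tilde q$ is the new
flat projection.

\emph{1. Replace $C$ by a finite cover $\tilde C$ with
$k(\tilde C)\subset k_J$, and $W$ by $W\times_C\tilde C$.} The map $g$ is flat,
so this is again a $t$-family. Near the marked fibre $g$ is \'etale, it is an
isomorphism on that fibre, and $\varpi$ is unchanged.

\emph{2. Replace $X$ by a model $\tilde X\in\CM_{J\setminus t}$ above it, and
$W$ by $W\times_X\tilde X$.} This scheme is flat over $\tilde X$ with integral
generic fibre, so it is integral. Since $v$ is compatible, we have
$g_*\tilde q^*v_{\tilde X}=q^*v_X$. Then we use that $g_*$ commutes with
$\spe$.

\emph{3. Keep $X$ and $C$, and replace $W$ by a birational $\tilde W\to W$
which is also flat over $X$.} It is enough to prove $g_*\tilde q^*=q^*$. Let
$Y\subset X$ be a subvariety. As $X$ is smooth, $q^*[Y]$ and $\tilde q^*[Y]$
are the refined products $[W]\cdot_q[Y]$ and $[\tilde W]\cdot_{\tilde q}[Y]$.
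The projection formula gives $g_*\tilde q^*[Y]=q^*[Y]$ in the ordinary Chow
group $A_{\dim Y+1}(q^{-1}Y)$ (\cite{Fu}, Propositions 8.1.1 and 8.1.2). But
$q^{-1}Y$ has pure dimension $\dim Y+1$, so this is an equality of cycles. The
equality for $(Y,f)$ follows, since the norm of a pulled back function is that
function raised to the degree.

Now take two $t$-families $W_1$, $W_2$ for $P$. By 1 and 2 we may assume that
they have the same $C$ and $X$. Apply Lemma \ref{flat}(a) to the closure of the
graph of the birational map from $W_1$ to $W_2$. We get a $t$-family
$(C,\tilde X,W)$ which maps to both $W_i\times_X\tilde X$. By 2 and 3, all
these families give the same element.

If $P'\to P$ is a morphism in $\CM_J$, a $t$-family for $P'$ is also one for
$P$. Hence $e_tv$ is compatible. For (a), use the family $W=P\times C$.

For (b), let $P\in\CM_{J\setminus u}$. Apply Lemma \ref{flat}(b) with
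$J\setminus u$ in place of $J$. We get a $t$-family over
$k_{J\setminus\{t,u\}}$, with $X\in\CM_{J\setminus\{t,u\}}$. Since $t$ is
transcendental over $k$, the point $c$ remains generic over $k$, and extension
of scalars gives a $t$-family over $k$. For this family $v_X=0$.
\end{proof}

The correction procedure in the next proof is the one by which Moore shows that
a simplicial group is a Kan complex (\cite{Ma}, Theorem 17.1).

\begin{lemma}\label{limit}
For each $X\in\CM$, let $Q_X$ be a coset of $N(X)$ in $Z(X)$. Assume that
$\pi_*Q_{X'}\subset Q_X$ for all $\pi:X'\to X$. Then there is a compatible
family $z_X\in Q_X$. The same holds for cosets of $U_m(X)$ in $E_m(X)$.
\end{lemma}
\begin{proof}
By Lemma \ref{onto} the maps $Q_{X'}\to Q_X$ are onto. Being countable and
directed, $\CM_J$ has a cofinal increasing sequence. Thus
$Q_J=\varprojlim_{\CM_J}Q_X$ is nonempty, and it is a coset of $\CN_J$.

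We construct, by induction on $|J|$, elements $z^J\in Q_J$ which restrict to
$z^{J'}$ on $\CM_{J'}$ for all $J'\subset J$. Let $J=\{t_1,\dots,t_n\}$, and
start with any $w_0\in Q_J$. Suppose that $w_{i-1}\in Q_J$ restricts to
$z^{J\setminus t_j}$ for every $j<i$. Put
$$
v=z^{J\setminus t_i}-w_{i-1}|_{\CM_{J\setminus t_i}}\in\CN_{J\setminus t_i},
\qquad w_i=w_{i-1}+e_{t_i}v .
$$
By Lemma \ref{section}(a), $w_i$ restricts to $z^{J\setminus t_i}$. For $j<i$,
both terms of $v$ restrict to $z^{J\setminus\{t_i,t_j\}}$, so $v$ vanishes on
$\CM_{J\setminus\{t_i,t_j\}}$. By Lemma \ref{section}(b), $w_i$ still restricts
to $z^{J\setminus t_j}$. We take $z^J=w_n$.

Any two elements $z^J$, $z^{J'}$ are restrictions of $z^{J\cup J'}$. Together
they therefore define a compatible family on $\CM$.
\end{proof}

{\bf Proof of Proposition \ref{smooth}.} By Lemma \ref{one}, the cycles
representing $\Todd(X)$ form a coset of $N(X)$. Push-forward respects these
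cosets, since $R\pi_*\CO=\CO$. Lemma \ref{limit} gives a compatible family
$(z_X)$ of representatives.

We normalize it by descending induction on $m$. The sets
$\wt^{-1}(\delta_m(z_X))$ are cosets of $U_m(X)$, and push-forward respects
them. Lemma \ref{limit} gives a compatible family $(\epsilon_X)$ in these
cosets. Replace $z_X$ by $z_X-\rel(\epsilon_X)$. The new family is compatible.
By Lemma \ref{normalize} it has the same classes, it is unchanged in dimensions
$>m$, and it is normalized in dimension $m$. $\Box$

\section{A formula for the Todd class of an arbitrary $G$-variety}

We fix a family $(z_P)_{P\in\CM}$ as in Proposition \ref{smooth}. For any model
$X$, with functorial resolution $\rho:\tilde X\to X$, consider the equivariant
coherent sheaves
$$
\CH^0=\rho_*\CO_{\tilde X}/\CO_X,\qquad\CH^i=R^i\rho_*\CO_{\tilde X}\quad(i>0).
$$
They are compatible with restriction to open subsets. Their supports have
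dimension $<\dim X$, and they vanish if $X$ has rational singularities.

\begin{lemma}\label{zeta}
There are normalized cycles $\zeta_X$, for all models $X$ of $K$, which are
compatible with restriction to invariant open subsets and with push-forward by
proper morphisms of models, and which satisfy
\begin{equation}\label{defect}
\Todd(X)=[\zeta_X]-\sum_{i\geq0}(-1)^i\tau(\CH^i).
\end{equation}
\end{lemma}
\begin{proof}
Take a normal quasi-projective model which is proper over $X$. Embed it
equivariantly in a projective space and resolve its closure. We obtain
$P\in\CM$ and an invariant open set $U\subset P$ with a proper morphism of
models $r:U\to X$. Put $\zeta_X=r_*(z_P|_U)$.

For a given $P$ the set $U$ is unique. Indeed, if $U'$ is another one, the
inclusions of $U$ and $U'$ in $U\cup U'$ are proper, hence onto. If $P$ is
replaced by a model above it, then $U$ is replaced by its inverse image, and
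$\zeta_X$ does not change. Since $\CM$ is directed, $\zeta_X$ is well defined.
The two compatibilities follow by using the same $P$ for both models.

The class $r_*\Todd(U)$ is the same for all equivariant resolutions, as any two
are dominated by a third. Hence
$[\zeta_X]=\sum(-1)^i\tau(R^i\rho_*\CO_{\tilde X})$, which is (\ref{defect}).
\end{proof}

It remains to represent the last term of (\ref{defect}) in a local way. By a
\emph{$G$-space} we mean an integral $G$-scheme $\X$ covered by invariant open
subsets which are varieties. All such subsets are called \emph{charts}. The
scheme $\X$ need not be separated or quasi-compact. A cycle on $\X$ is a sum
$\sum c_Y[Y]$ over invariant closed integral subschemes, with $c_Y\in R$, which
is finite on each chart.

\begin{proposition}\label{devissage}
Let $\CF$ be an equivariant coherent sheaf on a $G$-space $\X$. There is a
normalized cycle on $\X$, supported in $\Supp\CF$, whose restriction to every
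chart $X$ represents $\tau(\CF|_X)$.
\end{proposition}
\begin{proof}
We may ignore the normalization. Indeed it can be achieved afterwards by
applying Lemma \ref{normalize} on $\X$, for decreasing $m$. This keeps the
cycle finite on each chart and does not enlarge its support.

We argue by induction on $m=\dim\Supp\CF$, for all $G$-spaces at once. Call a
sheaf \emph{representable} if one cycle represents its image under $\tau$ on
every chart. If two terms of a short exact sequence are representable, so is
the third. As $e^\chi\in R$, twisting by a character preserves this property.

First let $\Y$ be a $G$-space of dimension $m$. Its charts $Y$ are models of
its function field, and the cycles $\zeta_Y$ of Lemma \ref{zeta} for that field
glue to a cycle on $\Y$. The sheaves $\CH^i$ also glue, and they are
representable by induction. By (\ref{defect}), $\CO_\Y$ is representable. So is
every nonzero invariant ideal $\CI$, since $\CO_\Y/\CI$ has smaller support.

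We deduce, by induction on the rank, that every equivariant coherent sheaf
$\cal G$ on $\Y$ is representable. Its torsion is representable, so we may
assume that $\cal G$ is torsion-free and nonzero. Let $s$ be a rational section
of weight $\chi$, given by Lemma \ref{eigen}, and let $\CI$ be the ideal of
functions $a$ with $as\in\cal G$. Multiplication by $s$ embeds
$\CI\otimes\chi$ in $\cal G$, with a cokernel of smaller rank.

Now return to $\CF$. The $m$-dimensional components $\Y_j$ of $\Supp\CF$ are
$G$-spaces, and each chart meets finitely many of them. Let $\CF_j$ be the
image of $\CF$ in the direct image of its stalk at the generic point of $\Y_j$.
This stalk has finite length, so $\CF_j$ is killed by a power of the ideal of
$\Y_j$. Thus $\CF_j$ has a finite filtration whose quotients are equivariant
coherent sheaves on $\Y_j$. By the previous step, it is represented by a cycle
supported in $\Y_j$. The sum of these cycles is finite on each chart. Finally,
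the kernel and cokernel of $\CF\to\bigoplus_j\CF_j$ are supported in
$\Supp\CF$, in dimension $<m$, and the induction hypothesis applies to them.
\end{proof}

\begin{theorem}\label{todd}
Let $G$ be a connected solvable linear algebraic group over $\C$, and let $K$
be the function field of a $G$-variety. Choose a rational scalar product on
$\t$. Consider the subrings $\CO_{X,Y}\subset K$, where $X$ is a model of $K$
and $Y\subset X$ is an invariant subvariety. There is a function $\mu$ on the
set of these subrings, with values in $R$, which has the following properties.

(a) For every model $X$, only finitely many $\mu(\CO_{X,Y})$ are nonzero, and
$$\Todd(X)=\sum_Y\mu(\CO_{X,Y})[Y]\quad\mbox{in }A(X).$$

(b) The value $\mu(\CO_{X,Y})(\xi)$ depends only on the orthogonal projection
of $\xi$ on $\t_Y$.

(c) Let $\pi:X'\to X$ be a proper morphism of models with rational
singularities. For every invariant subvariety $Y\subset X$,
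$$
\mu(\CO_{X,Y})=\sum_{Y'}[\C(Y'):\C(Y)]\;\mu(\CO_{X',Y'}),
$$
where $Y'$ runs over the invariant subvarieties of $X'$ with $\pi(Y')=Y$ and
$\dim Y'=\dim Y$.
\end{theorem}
\begin{proof}
Identify each model with the set of its local rings in $K$. The local rings
common to two models form an invariant open subset of each, on which the
birational map is an isomorphism. Hence all the models glue to a $G$-space
$\X$, whose points are local subrings of $K$ and whose charts are the models.

The cycles $\zeta_X$ and the sheaves $\CH^i$ glue on $\X$. Let $\eta_i$ be a
cycle given by Proposition \ref{devissage} for $\CH^i$. We define $\mu(A)$ as
the coefficient of the closure of the point $A\in\X$ in the normalized cycle
$$\zeta-\sum_i(-1)^i\eta_i .$$
Then (b) holds, and (a) is (\ref{defect}). On a model with rational
singularities the $\eta_i$ vanish, since they are supported in $\Supp\CH^i$.
Thus (c) is the equality $\pi_*\zeta_{X'}=\zeta_X$.
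\end{proof}

The Danilov condition also holds for sheaves which have no birational
invariance.

\begin{corollary}
Let $E$ be the generic stalk of an equivariant coherent sheaf on a model of
$K$. There is a function $\mu_E$ with values in $R$ such that, for every model
$X$ and every equivariant coherent subsheaf $\CF$ of the constant sheaf $E$,
$$\tau(\CF)=\sum_Y\mu_E(\CO_{X,Y},\CF_Y)[Y].$$
Here $\CF_Y\subset E$ is the stalk at the generic point of $Y$, and the right
hand side is a finite normalized cycle.
\end{corollary}
\begin{proof}
Glue the pairs $(X,\CF)$ along the open sets where both the local rings and the
stalks agree. This gives a $G$-space with an equivariant coherent sheaf, to
which Proposition \ref{devissage} applies.
\end{proof}

This covers the sheaves $\CO(D)$ of invariant Weil divisors and the sheaves
$\hat\Omega^p$ of Zariski forms on normal models. In particular it covers the
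equivariant Hirzebruch class $\sum y^p\tau(\hat\Omega^p)$ of a toric variety
\cite{CMSS}.

\medskip

We now determine when the coefficients are canonical.

\begin{proposition}\label{unique}
Let $X$ be a $G$-variety. Normalized cycles on $X$ are determined by their
classes if and only if $X$ has finitely many orbits. In that case they are
determined by their classes in equivariant homology, even if coefficients in
$\hat S$ are allowed.
\end{proposition}
\begin{proof}
Let $O=G/H$ be an orbit. The group $H$ is an extension of its image in $T$ by a
unipotent group, and $\Lambda_O$ consists of the characters trivial on $H$.
Hence, with rational coefficients,
$$H_T^*(O)=H_G^*(O)=H^*_H({\rm point})=S/(\Lambda_O).$$
So the equivariant Borel-Moore homology of $O$ is $S/(\Lambda_O)\cdot[O]$, and
it lies in even degrees.

Let $X_1$ be a closed union of finitely many orbits, and let $O$ be an orbit
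which is open in $X_1$. By induction on the number of orbits, the odd homology
of $X_1$ vanishes and the sequence
$$0\to H^T_*(X_1\setminus O)\to H_*^T(X_1)\to H_*^T(O)\to0$$
is exact. Take a normalized cycle on $X_1$ of class zero. Its coefficient at
$\bar O$ vanishes on $\t_O$, hence is zero. The remaining cycle has class zero
on $X_1\setminus O$, so it vanishes by induction.

Conversely, suppose that $X$ has infinitely many orbits, and let $Y$ be a
minimal invariant subvariety with this property. Then $Y$ has no dense orbit.
By Rosenlicht's theorem it carries a nonconstant invariant rational function
$f$. If $y$ is a smooth point where $f$ is regular, then $\divi(f-f(y))$ is a
nonzero normalized cycle of class zero.
\end{proof}

In particular, Theorem \ref{todd} contains the formula of Berline and Vergne
and their valuation property.

\begin{corollary}
Let $G=T$ and $K=\C(T)$. For every fan $\Sigma$ and every $\sigma\in\Sigma$,
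$$\mu(\CO_{X_\Sigma,\bar O_\sigma})=\mu^*(\sigma).$$
\end{corollary}
\begin{proof}
Both sides depend only on $\sigma$, so we may take $\Sigma$ complete. The Todd
class of \cite{BV} is the image of ours in homology, since both are obtained by
push-forward from a toric resolution. The right hand side of (\ref{toric}) is
normalized, by the definition of $\mu^*$. Apply Proposition \ref{unique}.
\end{proof}

\begin{remark}{\rm
Theorem \ref{todd} is sharp in three respects.

(i) It fails for every connected linear group which is not solvable. The flag
variety $X$ of such a group has positive dimension and no proper invariant
subvariety. Forgetting the action, (a) would make the ordinary Todd class a
multiple of $[X]$, whereas $\chi(X,\CO_X)=1$.

(ii) Property (c) fails without rational singularities. For trivial $G$, a
cuspidal plane cubic has Todd genus $0$, and its normalization has Todd genus
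$1$.

(iii) The embedding of the local ring in $K$ is needed. For trivial $G$, the
local rings at the closed points of $\PP_1$ are all isomorphic. Yet only
finitely many of their coefficients are nonzero, and these add up to $1$.}
\end{remark}

\end{document}
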